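\documentclass{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ideal}[1]{{\langle{#1}\rangle}}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\begin{document}

\begin{frontmatter}
\title{Syzygy gap fractals: the exact heights of the local maxima, and an upper bound without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. Teixeira showed that a syzygy gap fractal attached to $n$ linear forms in $\Bbbk[x,y]$ is at most $(n-2)/q$ at a local maximum with exact denominator $q>1$. This is a bound for a second difference of colengths of homogeneous ideals. We prove a sharper bound, valid for arbitrary ideals and elements of any ring of characteristic $p$.

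We then find the best constants. For any $n$ pairwise prime linear forms and any $q>1$, we list all the values taken at local maxima whose numerators lie in a given nonzero class modulo $p$. For a reduced plane curve, we show that the best bound is its intersection number with a general polar curve, provided that $p=2$ or that every branch has multiplicity less than $p$. This proviso cannot be dropped.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. The syzygies of three nonzero forms $F,G,H\in\Bbbk[x,y]$ without common factor make up a graded free module of rank two. The difference $\delta(F,G,H)\ge 0$ between the degrees of its generators is their \emph{syzygy gap}. Given pairwise prime linear forms $\ell_1,\ldots,\ell_n$, write $\ell^{\vv a}=\ell_1^{a_1}\cdots\ell_n^{a_n}$. Following Teixeira \cite{teixeira}, we call $C=(F,G,H)$ a \emph{cell} when no linear form divides all of $F$, $G$, and $H\ell_1\cdots\ell_n$. Its \emph{syzygy gap fractal} is the function
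\[
\delta_C\left(\frac{\vv a}{q}\right)=\frac1q\cdot\delta(F^q,G^q,H^q\ell^{\vv a}),\qquad q=p^e,\quad \vv a\in[q]^n,
\]
where $[q]=\{0,1,\ldots,q\}$.

Han \cite{han} computed $\delta_{(x,y,1)}$ for $n=3$. The main result of \cite{teixeira}, conjectured by Monsky and proved by him for $C=(x,y,1)$ in \cite{mason}, is that
\begin{equation}\label{old}
\delta_C\left(\frac{\vv a}{q}\right)\le\frac{n-2}{q}
\end{equation}
whenever $\vv a/q$ is a local maximum with $q>1$ and $\vv a\not\equiv\vv 0\pmod p$. Hern\'andez and Teixeira \cite{HT} extended \eqref{old} to all $\vv a\ge\vv 0$ in their work on $F$-pure thresholds.

The bound can be expressed through colengths. Let $I$ be an ideal and $f,g$ elements of a ring of characteristic $p$. Write $I^{[q]}$ for the Frobenius power of $I$, and $\deg$ for the colength of an ideal. When the three colengths are finite, set
\[
N_a=2\deg\ideal{I^{[q]},gf^a}-\deg\ideal{I^{[q]},gf^{a+1}}-\deg\ideal{I^{[q]},gf^{a-1}}.
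\]
Teixeira deduces from \eqref{old} that $N_{a_1}\le n-2$ when $I=\ideal{F,G}$, $f=\ell_1$, $g=H^q\ell_2^{a_2}\cdots\ell_n^{a_n}$, and $p\nmid a_1$ \cite[Corollary 6.4]{teixeira}. He notes that this settles a special case of a question in \cite[Section 7(4)]{MT}. His proof uses vector bundles on projective curves, and depends on the grading. Our first result needs neither a grading nor a restriction on the dimension.

\begin{bigthm}\label{A}
Let $R$ be a commutative ring of characteristic $p$, let $I$, $f$, and $g$ be as above, and let $\theta$ be a derivation of $R$ with $\theta g\in\ideal{g}$. If $q>1$ and $p\nmid a$, then
\[
0\le N_a\le\deg\ideal{I^{[q]},f,\theta f}.
\]
\end{bigthm}

For square-free $f\in\Bbbk[[x,y]]$ this gives a bound independent of $I$, $q$, and $a$. In any number of variables, it implies that the $F$-signature function of a square-free power series is differentiable outside $\ZZ[1/p]$ (Corollary \ref{diff}).

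The proof is short, and rests on differentiating a relation. That device is not new. It underlies Mason's theorem, as used in \cite{mason}. Abe \cite{abe} used it to prove an analogue of \eqref{old} for multiarrangements in characteristic zero, and Bhatt and Singh \cite{BS} applied it to the containment $f^a\in\mm^{[q]}$.

For linear forms, Theorem \ref{A} replaces $n$ in \eqref{old} with the number of $a_i$ that are prime to $p$. There is one further obstruction, and our second result shows that these two determine all the possible values.

\begin{bigthm}\label{B}
Fix any pairwise prime linear forms $\ell_1,\ldots,\ell_n$, any $q>1$, and $\vv c\in\ZZ^n$ with $\vv c\not\equiv\vv 0\pmod p$. Let $r_i$ be the distance from $c_i$ to $p\ZZ$, and set
\[
m=\#\{i:r_i\ne0\},\qquad s=\sum_i r_i,\qquad r=\max_i r_i.
\]
The following are equivalent for an integer $\Delta$.
\begin{enumerate}
\item For some cell $C$ and some $\vv a\in[q]^n$ with $\vv a\equiv\vv c\pmod p$, the function $\delta_C$ has a local maximum at $\vv a/q$, with value $\Delta/q$.
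\item We have $1\le\Delta\le m-2$, and at least one of $s-2r-\Delta$ and $s-p-\Delta$ is a nonnegative even integer.
\end{enumerate}
In particular, $n-2$ may be replaced with $\min\{m-2,\,s-2r\}$ in \eqref{old}.
\end{bigthm}

For instance, if $p=7$ and $\vv c=(3,1,1,1,1,0)$, the only value is $1/q$, whereas \eqref{old} allows $4/q$. To construct the cells we use a theorem of Osserman \cite{osserman} on rational functions with prescribed ramification.

Our last result shows that Theorem \ref{A} remains optimal for curves that are not unions of lines. Let $f\in\Bbbk[[x,y]]$ be a square-free nonunit, and take $g=1$. Let $\nu(f)$ be the supremum of $N_a$ over all $I$ of finite colength, all $q>1$, and all $a$ prime to $p$. Let $\kappa(f)=\min_\theta\deg\ideal{f,\theta f}$, which is the intersection number of the curve with a general polar curve. For the $i$th branch of the curve, let $\alpha_i$ be the least exponent prime to $p$ that occurs in a primitive parametrization. This is the multiplicity of the branch, unless $p$ divides that multiplicity.

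\begin{bigthm}\label{C}
For every such $f$,
\[
\kappa(f)-\sum_i\left\lfloor\frac{\alpha_i}{p}\right\rfloor\le\nu(f)\le\kappa(f).
\]
If $p=2$, or if every branch has multiplicity less than $p$, then $\nu(f)=\kappa(f)$.
\end{bigthm}

We leave two things undetermined: the exact value of $\nu(f)$ in the remaining cases, and, for $q>p$, which points $\vv a$ of the class of $\vv c$ occur in Theorem \ref{B}. In both cases the natural guess is false, as Examples \ref{digits} and \ref{wild} show.

Theorems \ref{A}, \ref{B}, and \ref{C} are proved in Sections \ref{s:bound}, \ref{s:heights}, and \ref{s:curves}. The last two sections are independent of each other. The letter $q$ always stands for a power of $p$, and $\|\vv a\|=\sum|a_i|$. Results of \cite{teixeira} are numbered as in its August 2010 arXiv version.

\section{An upper bound}\label{s:bound}

\begin{proof}[Proof of Theorem \ref{A}]
Let $J=I^{[q]}:g$, and consider the ascending chain of ideals $J_j=\ideal{J:f^j,\,f}$. The module $\ideal{I^{[q]},gf^j}/\ideal{I^{[q]},gf^{j+1}}$ is cyclic with annihilator $J_j$. So, whether or not $p$ divides $a$,
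\begin{equation}\label{Na}
N_a=\deg J_{a-1}-\deg J_a=\length(J_a/J_{a-1})\ge0.
\end{equation}

Since $q>1$, the ideal $I^{[q]}$ is stable under $\theta$. So is $J$, because $g\,\theta u=\theta(gu)-u\,\theta g$ lies in $I^{[q]}$ whenever $gu$ does. If $uf^a\in J$, it follows that
\[
f^{a-1}(au\,\theta f+f\,\theta u)=\theta(uf^a)\in J.
\]
As $a$ is invertible in $R$, we get
\begin{equation}\label{jac}
\theta f\cdot J_a\subseteq J_{a-1}.
\end{equation}
Thus $J_a/J_{a-1}$ lies in the kernel of multiplication by $\theta f$ on the finite length module $R/J_{a-1}$. That kernel has the same length as the cokernel, which is a quotient of $R/\ideal{I^{[q]},f,\theta f}$.
\end{proof}

\begin{exmp}
Equality occurs in every dimension $d\ge2$. In $\Bbbk[[x_1,\ldots,x_d]]$ take $I$ to be the maximal ideal $\mm$, $f=x_1x_2$, $g=1$, and $\theta=\partial/\partial x_1+\partial/\partial x_2$. For $0<a<q$, both $N_a$ and its bound equal $2q^{d-2}$.
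\end{exmp}

\begin{cor}\label{lines}
In $\Bbbk[x,y]$ or $\Bbbk[[x,y]]$, take $f=\ell_1$ and $g=H^q\ell_2^{a_2}\cdots\ell_n^{a_n}$, where $q>1$, and neither $I$ nor $H$ need be homogeneous. Suppose $p\nmid a_1$, and let $m$ be the number of $a_i$ prime to $p$. Then $N_{a_1}\le\max\{m-2,0\}$.
\end{cor}

\begin{proof}
Number the forms so that $a_1,\ldots,a_m$ are prime to $p$. If $m=1$, then $g$ is a $p$th power, and we take any $\theta$ with $\theta\ell_1=1$. Otherwise let $\partial$ be the derivation with $\partial\ell_1=1$ and $\partial\ell_2=0$, and take $\theta=\ell_3\cdots\ell_m\,\partial$. Then $\theta g\in\ideal g$ and $\deg\ideal{\ell_1,\theta\ell_1}=m-2$.
\end{proof}

By the Jacobian criterion, a square-free power series $f$ over $\Bbbk$ is prime to a general linear combination of its partial derivatives. In particular, $\kappa(f)$ is finite.

\begin{cor}
Let $f\in\Bbbk[[x,y]]$ be square-free and prime to $g_1,\ldots,g_k$. If $g$ is any product of powers of the $g_i$, then for all $I$, all $q>1$, and all $a$ prime to $p$,
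\[
N_a\le\kappa(f)+\deg\ideal{f,g_1\cdots g_k}.
\]
\end{cor}

\begin{proof}
Multiply a derivation that computes $\kappa(f)$ by $g_1\cdots g_k$.
\end{proof}

Now let $I$ be an $\mm$-primary ideal of $\Bbbk[[x_1,\ldots,x_d]]$, and let $f\in\mm$. As in \cite{MT}, set $\varphi(a/q)=q^{-d}\deg\ideal{I^{[q]},f^a}$. By \eqref{Na}, this extends to a concave function on $(0,1)$. Let $j(t)\ge0$ be the difference between its left and right derivatives at $t$.

\begin{cor}\label{diff}
If $f$ is square-free, there is a constant $M$ such that $j(a/q)\le M/q$ whenever $p\nmid a$. Moreover, $\varphi$ is differentiable at each point of $(0,1)$ outside $\ZZ[1/p]$.
\end{cor}

\begin{proof}
Choose $\theta$ with $\theta f$ prime to $f$. The quotient by $\ideal{f,\theta f}$ has dimension at most $d-2$, so Theorem \ref{A} gives $N_a\le M_0q^{d-2}$ for $p\nmid a$, with $M_0$ constant. Suppose $p\nmid a$ and $|qt-a|\le1/2$. The function $u\mapsto\varphi(u)+j(t)|u-t|/2$ is concave. Evaluating it at $a/q$ and $(a\pm1)/q$ gives $j(t)/(2q)\le q^{-d}N_a$, whence $j(t)\le2M_0/q$. This proves the first assertion.

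If $t\notin\ZZ[1/p]$, the distance from $qt$ to $p\ZZ$ is nonzero. As long as it is at most $1/2$, it is multiplied by $p$ when $q$ is. So it exceeds $1/2$ for infinitely many $q$. For those $q$ an integer nearest to $qt$ is prime to $p$, and the estimate above forces $j(t)=0$.
\end{proof}

\begin{rem}
For $I=\mm$, the function $1-\varphi$ is the $F$-signature function of \cite{BST}. Canton, Hern\'andez, Schwede, and Witt \cite[Theorem B]{CHSW} proved its differentiability at an $F$-pure threshold that is less than $1$ and has denominator prime to $p$.
\end{rem}

\section{The heights of the local maxima}\label{s:heights}

\subsection{Syzygy gaps}

With $q$ understood, write $\Delta_C(\vv a)=q\,\delta_C(\vv a/q)$. Two points of $[q]^n$ are \emph{adjacent} if their difference has norm $1$. We call $\vv a$ a \emph{peak} of \emph{height} $\Delta_C(\vv a)$ if $\Delta_C$ is smaller at all adjacent points. Heights are thus positive. We use the following facts from \cite{teixeira}.

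\begin{itemize}
\item[(S1)] (Proposition 2.2 and its proof.) If $F,G,H$ have degrees $d_1,d_2,d_3$ and no common factor, the degrees of the two generating syzygies add up to $d_1+d_2+d_3$, and
\[
4\deg\ideal{F,G,H}=2(d_1d_2+d_1d_3+d_2d_3)-d_1^2-d_2^2-d_3^2+\delta(F,G,H)^2.
\]
\item[(S2)] (Propositions 2.7 and 4.1.) We have $|\delta_C(\vv t)-\delta_C(\vv u)|\le\|\vv t-\vv u\|$, and the values of $\Delta_C$ at adjacent points differ by exactly $1$.
\item[(S3)] (Theorem 2.) If $\vv a$ is a peak and $\vv u=\vv a/q$, then $\delta_C(\vv t)=\delta_C(\vv u)-\|\vv t-\vv u\|$ wherever the right side is nonnegative.
\item[(S4)] (Propositions 3.4 and 5.4.) Every $\delta_C$ comes from a cell of the form $(U,V,1)$. Composing $\delta_C$ with a reflection $t_i\mapsto1-t_i$ gives the function of another cell.
\item[(S5)] (Lemma 4.3.) If $\delta_C$ has no zero in $\{0,1\}^n$, then it is linear.
\end{itemize}

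By (S2) and (S3), $\delta_C$ has a local maximum at $\vv a/q$ if and only if $\vv a$ is a peak.

\begin{lem}\label{primitive}
In the setting of (S1), suppose there is a homogeneous syzygy of degree $D\le(d_1+d_2+d_3)/2$ whose entries have no common factor. Then $\delta(F,G,H)=d_1+d_2+d_3-2D$.
\end{lem}

\begin{proof}
If one generator had degree less than $D$, the other would have degree greater than $D$. Our syzygy would then be a nonconstant multiple of the first.
\end{proof}

\subsection{The conditions are necessary}\label{necessary}

Let $\vv a\equiv\vv c\pmod p$ be a peak of height $\Delta$, where $q>1$ and, say, $p\nmid a_1$. Apply Corollary \ref{lines} with $I=\ideal{F,G}$. By (S1) and (S2),
\[
4N_{a_1}=2+2\Delta^2-2(\Delta-1)^2=4\Delta.
\]
Hence $1\le\Delta\le m-2$. If $p=2$, then $r=1$, $s=m$, and $\Delta\equiv\|\vv a\|\equiv m\pmod2$, so condition 2 of Theorem \ref{B} holds.

Suppose $p$ is odd. We claim that, for $1<q'\le q$ and $\vv v\in[q]^n\cap q'\ZZ^n$,
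\begin{equation}\label{far}
\|\vv a-\vv v\|\not\equiv\Delta\pmod 2\quad\Longrightarrow\quad\|\vv a-\vv v\|\ge\Delta+q'.
\end{equation}
Indeed, $\Delta_C(\vv v)$ is a multiple of $q'$, and it is odd by (S2), so it is at least $q'$. Since $\|\vv a-\vv v\|\ge m>\Delta$, a shortest lattice path from $\vv a$ to $\vv v$ reaches a zero of $\Delta_C$ after $\Delta$ steps, by (S3). By (S2), at least $q'$ steps remain.

Rounding each $a_i$ to the nearest multiple of $p$ gives a point at distance $s$ from $\vv a$. Rounding one coordinate with $r_i=r$ the other way gives a point at distance $s+p-2r$. These distances have opposite parities, so \eqref{far} applies to one of the two points, with $q'=p$. This is condition 2.

\subsection{Rational functions with given ramification}

For the converse we need the following result.

\begin{thm}[{Osserman \cite[Theorem 4.2]{osserman}}]\label{oss}
Work over an algebraically closed field of characteristic $p$. Let $e_1,\ldots,e_k$ be positive integers less than $p$, with $\sum(e_i-1)=2d-2$. Suppose there are positive integers $e_1'=e_1,e_2',\ldots,e_{k-1}'=e_k$, prime to $p$, such that each triple $(e_j',e_{j+1},e_{j+1}')$ satisfies the triangle inequalities and has an odd sum less than $2p$. Then, for general points $P_1,\ldots,P_k\in\mathbb P^1$, there is a separable rational function of degree $d$ with ramification index $e_i$ at $P_i$.
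\end{thm}

Our linear forms need not be general. We reach arbitrary points by specializing a differential equation. This is an elementary counterpart of the finiteness results for connections with vanishing $p$-curvature, due to Mochizuki, that are used in \cite{osserman}.

\begin{prop}\label{pencil}
Let $m\ge3$, let $x_1,\ldots,x_m\in\Bbbk$ be distinct, and let $e_1\ge\cdots\ge e_m\ge1$ and $d$ be integers with
\[
e_1+e_2\le p,\qquad e_1\le d,\qquad \sum_i(e_i-1)\le2d-2.
\]
Then there are relatively prime forms $P$ and $Q$, whose degrees are congruent modulo $p$ and add up to $2d$, such that $P(x,1)/Q(x,1)$ has ramification index $e_i$ at $x_i$ for each $i$.
\end{prop}

\begin{proof}
If $e_2=1$, take any rational function of degree $d$ with index $e_1$ at $x_1$. It is separable, since $e_1<p$. After composition with a general automorphism of $\mathbb P^1$ fixing $x_1$, it is unramified at the other $x_i$.

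So assume $e_2\ge2$; then $p\ge5$. Append indices equal to $2$, at new points of $\Bbbk$, until $\sum_{i=1}^k(e_i-1)=2d-2$. Reorder so that the index formerly called $e_2$ comes last. Then $e_k\le e_1\le p-e_k$, $2e_k<p$, and $e_i\le e_k$ for $i\ge2$.

\emph{Step 1: general points.} Let $e_j'$ be the least integer $\ge e_k$ of the form
\[
e_1-\sum_{i=2}^j(e_i-1)+2w,\qquad w\in\ZZ_{\ge0}.
\]
Then $e_1'=e_1$. Also $e_{k-1}'=e_k$, since $e_1-\sum_{i=2}^{k-1}(e_i-1)=e_k-2(d-e_1)$. Each $e_{j+1}'$ is at least $e_j'-(e_{j+1}-1)$ and has the same parity, and it exceeds that number only if it is $e_k$ or $e_k+1$. Hence $|e_{j+1}'-e_j'|\le e_{j+1}-1$, and all the $e_j'$ lie in $[e_k,p-e_k]$. The hypothesis of Theorem \ref{oss} follows.

Let $\Omega$ be an algebraic closure of $\Bbbk((\tau))$, with valuation ring $\mathcal O$. The tuples in $\mathcal O^k$ that reduce to $(x_1,\ldots,x_k)$ are Zariski dense, so Theorem \ref{oss} applies to one of them, $(\xi_1,\ldots,\xi_k)$. By the Hurwitz formula, the resulting function is unramified away from the $\xi_i$. We obtain relatively prime $u,v\in\Omega[x]$, of degrees $d$ and $d-1$, such that $W=u'v-uv'$ is a nonzero constant times $\prod(x-\xi_i)^{e_i-1}$.

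\emph{Step 2: specialization.} Both $u$ and $v$ are solutions of
\[
\Pi z''-\Sigma z'+\Theta z=0,
\]
where
\[
\Pi=\prod_i(x-\xi_i),\qquad\Sigma=\Pi\sum_i\frac{e_i-1}{x-\xi_i},\qquad\Theta=\Pi\,\frac{u''v'-u'v''}{W}.
\]
Since $\Theta u$ and $\Theta v$ are polynomials, so is $\Theta$. Scale $u$ to be primitive in $\mathcal O[x]$. Then $\Theta u=\Sigma u'-\Pi u''$ and Gauss's lemma show that $\Theta\in\mathcal O[x]$. The same identity gives $\Theta=d(d-1)x^{k-2}+(\text{lower terms})$.

The differential operator is an $\mathcal O[x^p]$-linear endomorphism of $\mathcal O[x]$, of rank at most $p-2$. The same bound holds for its reduction to $\Bbbk[x]$. As the reduced operator still has order two, its kernel $S$ is a free $\Bbbk[x^p]$-module of rank exactly two. Comparing highest and lowest terms in the equation, we find that a nonzero element of $S$ has, modulo $p$, degree $d$ or $d-1$, order $0$ or $e_i$ at $x_i$, and order $0$ or $1$ at any other point of $\Bbbk$.

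Choose a basis $\bar u,\bar v$ of $S$ with the least sum of degrees. The two degrees are incongruent modulo $p$, so we may assume that $\deg\bar u\equiv d$ and $\deg\bar v\equiv d-1$. A nonzero $\Bbbk$-linear combination of $\bar u$ and $\bar v$ is part of a basis of $S$. It is therefore not divisible by any $(x-b)^p$, for the quotient would lie in $S$. So the two orders of vanishing of such combinations at a point are less than $p$. They must be exactly $0$ and $e_i$ at $x_i$, and $0$ and $1$ elsewhere.

Thus $\bar u$ and $\bar v$ are relatively prime, and $\bar u/\bar v$ has index $e_i$ at $x_i$. Counting the zeros of the Wronskian gives $\deg\bar u+\deg\bar v-1=2d-2$. Homogenize $\bar u$ in degree $\deg\bar u$, and $\bar v$ in degree $\deg\bar v+1$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{B}}

Assume condition 2. Choose coordinates and scale the forms so that $\ell_i=x-x_iy$, and number them so that $r_1\ge\cdots\ge r_n$. Set $e_1=r_1$ if $s-2r-\Delta$ is a nonnegative even integer, and $e_1=p-r_1$ otherwise. Set $e_i=r_i$ for $i\ge2$. In both cases $\|\vv e\|-\Delta=2d$ for an integer $d\ge e_1$, and $e_1+e_2\le p$. Moreover,
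\[
2d-2-\sum_{i=1}^m(e_i-1)=m-2-\Delta\ge0.
\]
Let $P$ and $Q$ be given by Proposition \ref{pencil}.

We first treat denominator $p$. By interpolation, choose nonzero forms $F$ and $G$ of large degree such that:
\begin{itemize}
\item $PF^p$ and $QG^p$ have the same degree;
\item $F$ and $G$ do not both vanish at any $(x_i,1)$;
\item $PF^p+QG^p$ vanishes at $(x_i,1)$ exactly when $i\le m$.
\end{itemize}
Then $C=(F,G,1)$ is a cell. Modulo $(x-x_i)^p$, the polynomials $F(x,1)^p$ and $G(x,1)^p$ are constants. Since $e_i<p$, it follows that
\[
PF^p+QG^p+T\ell^{\vv e}=0,
\]
with $T$ prime to every $\ell_i$. Lemma \ref{primitive}, applied to $(P,Q,T)$, gives $\Delta_C(\vv e)=\|\vv e\|-2d=\Delta$. Applied to $(\ell_iP,\ell_iQ,T)$ and $(P,Q,\ell_iT)$, it gives the value $\Delta-1$ at each adjacent point. So $\vv e$ is a peak of height $\Delta$.

We now pass to denominator $q$. The restriction of $\delta_C$ to the face $t_{m+1}=\cdots=t_n=0$ is the syzygy gap fractal of $C$ with respect to $\ell_1,\ldots,\ell_m$. It is not linear, so it vanishes at a corner, by (S5). Reflect that corner to the origin. By (S4) we obtain a cell $(U,V,1)$ with
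\[
|\deg U-\deg V|=\delta(U,V,1)=0.
\]
For denominator $p$, it has a peak of height $\Delta$ at a point $\vv a\in[p-1]^n$ with $a_i\equiv\pm c_i\pmod p$.

Choose nonzero forms $U_1$ and $V_1$ of equal degree such that $U_1^q=U^p$ and $V_1^q=V^p$ at each $(x_i,1)$. For $\vv b\in[p]^n$, and forms $P_1,Q_1$ of equal degree, $\ell^{\vv b}$ divides $P_1U_1^q+Q_1V_1^q$ if and only if it divides $P_1U^p+Q_1V^p$. Hence
\[
\delta(U_1^q,V_1^q,\ell^{\vv b})=\delta(U^p,V^p,\ell^{\vv b})\qquad(\vv b\in[p]^n).
\]
So $\vv a$ is a peak of height $\Delta$ for $(U_1,V_1,1)$ and denominator $q$. Reflections $a_i\mapsto q-a_i$ correct the signs modulo $p$, and the proof is complete. \qed

\begin{exmp}\label{digits}
For odd $p$, one might guess that $1\le\Delta\le m-2$ and all the inequalities \eqref{far} guarantee a peak at $\vv a$ itself, for some linear forms and some cell. This fails for $p=3$, $q=27$, $\vv a=(13,7,7,7)$, and $\Delta=2$. The distances from $\vv a$ to $3\ZZ^4$, $9\ZZ^4$, and $27\ZZ^4$ are $4$, $10$, and $34$, so \eqref{far} holds.

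Suppose $C=(U,V,1)$ had such a peak. Then $\Delta_C(\vv 0)=27\,|\deg U-\deg V|$ is even and at most $36$, so it is zero. A syzygy $(P,Q,T)$ of least degree at $\vv a$ has $\deg P=\deg Q=16$. No $\ell_i$ divides $T$, or both $P$ and $Q$, since otherwise $\Delta_C$ would be $3$ at an adjacent point. So $\phi=P/Q$ has degree $16$ and ramification indices $13,7,7,7$. By the Hurwitz formula it is unramified elsewhere.

Put the first point and its image at infinity. Up to a constant, $\phi'=w^6/v^2$, where $v$ and $w=x^3+w_2x^2+w_1x+w_0$ are relatively prime square-free cubics. Since $\phi'=(w^2/v)^3v$ is a derivative, $v$ has no $x^2$ term. After an affine substitution and a scaling, $v=x^3-x$ and $\phi'=(w^6/v)'$. Then $\phi=w^6/v+\psi^3$, and the orders of the poles of $\phi$ force $\psi$ to be a polynomial with leading term $-x^5$.

Having index $7$ at a root $b$ of $w$ requires
\[
\psi'(b)=0\qquad\text{and}\qquad w'(b)^6=v(b)\,\psi''(b)^3.
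\]
So $\psi'=(x+c)w$ for some $c\in\Bbbk$. A derivative has no $x^2$ term, so $w_1=-cw_2$ and $w'=-w_2(x+c)$. In particular $w_2\ne0$. The second requirement now reads $v(b)=-w_2^3$, for all three roots $b$. Hence $w=v+w_2^3$, which gives $w_2=0$, a contradiction.
\end{exmp}

\section{The best constant for a plane curve}\label{s:curves}

In this section $A=\Bbbk[[x,y]]$, $f\in A$ is a square-free nonunit, and $g=1$. The upper bound in Theorem \ref{C} follows from Theorem \ref{A}. For the lower bound we take $q=p$ and $a=h:=\lfloor p/2\rfloor$. We choose an $\mm$-primary ideal $I\ni f$ such that $I/\ideal f$ is isomorphic, as an $A$-module, to the normalization of $A/\ideal f$. Such an ideal is obtained by multiplying the normalization by a nonunit nonzerodivisor in the conductor.

\subsection{Reduction to a single branch}

The normalization is a product of rings $\Bbbk[[t]]$, one for each branch. Let $(\xi(t),\eta(t))$ be the parametrization of a branch, and let $\alpha$ be its least exponent prime to $p$. Thus $\alpha-1=\min\{\ord\xi',\ord\eta'\}$. After a general linear change of $x$ and $y$, we have $\ord\xi'=\alpha-1$ on every branch. Changing the parameter, we may assume that $\xi-t^\alpha\in\Bbbk[[t^p]]$. Then
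\[
K:=\Bbbk[[t^p]][\xi]=\Bbbk[[t^p,t^\alpha]]
\]
consists of the series with exponents in the semigroup $\Gamma$ generated by $p$ and $\alpha$. The series $\rho=f_y(\xi,\eta)$ is nonzero, because $f_x\xi'+f_y\eta'=0$ on the branch and the two partial derivatives do not both vanish there.

Inside $\Bbbk[[t]][\epsilon]/\ideal{\epsilon^p}$, set $Y=\eta+\epsilon$ and consider the subring
\[
B=K\oplus KY\oplus\cdots\oplus KY^{p-1}.
\]
For $0\le j<p$, let $B_j$ be the set of elements of $B$ that are multiples of $\epsilon^j$, and let $\fa_j\subseteq\Bbbk[[t]]$ be the set of their coefficients of $\epsilon^j$. Since $B$ is stable under $\partial=\partial/\partial\epsilon$, we have $\fa_j\subseteq\fa_{j-1}$. Each $\fa_j$ contains the conductor of $K$, and so has finite codimension in $\Bbbk[[t]]$.

\begin{lem}\label{branch}
For $0<a<p$,
\[
N_a=\deg\ideal{f,f_y}-\sum_{\text{branches}}\dim_\Bbbk(\fa_{a-1}/\fa_a).
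\]
\end{lem}

\begin{proof}
Let $M=I^{[p]}/\ideal{f^p}$, and let $M_j=(I^{[p]}\cap\ideal{f^j})/\ideal{f^p}$. This is the kernel of $f^{p-j}$ on $M$. For $j<p$, multiplication by $f^j$ identifies $J_j/\ideal f$ with $M_j/M_{j+1}$. So, by \eqref{Na}, $N_a$ is the length of the cokernel of
\[
f:M_{a-1}/M_a\longrightarrow M_a/M_{a+1}.
\]

As $A$ is free over $\Bbbk[[x^p,y^p]]$, the module $M$ is the Frobenius pull-back of $I/\ideal f$. It is therefore the product, over the branches, of the modules
\[
\Bbbk[[t^p]][X,Y]/\ideal{X^p-\xi^p,\,Y^p-\eta^p}\cong B,
\]
on which $x$ acts as $\xi$ and $y$ as $\eta+\epsilon$. Here $f$ acts as $f(\xi,\eta+\epsilon)=\rho\epsilon+\cdots$. Since $\rho\ne0$, the submodule $M_j$ corresponds to the product of the $B_j$. The cokernel above is thus the product of the spaces $\fa_a/\rho\fa_{a-1}$. Each of these has dimension $\ord\rho-\dim(\fa_{a-1}/\fa_a)$, and the numbers $\ord\rho$ add up to $\deg\ideal{f,f_y}$.
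\end{proof}

If $\eta\in K$, then $\epsilon\in B$ and every $\fa_j$ equals $K$. This always happens when $p=2$, since $\Gamma$ then contains all even exponents and all odd exponents $\ge\alpha$. So Theorem \ref{C} holds for $p=2$.

From now on $p=2h+1$ and $\eta\notin K$. The ring $B$ depends only on $\eta$ modulo $K$, so we may delete the terms of $\eta$ with exponents in $\Gamma$. Then
\[
\eta=\lambda t^\beta+(\text{higher terms}),\qquad\lambda\ne0,\quad\beta\notin\Gamma.
\]
It follows that $p\nmid\beta$, hence that $\beta>\alpha$, and hence that $p\nmid\beta-\alpha$.

\subsection{A key lemma}

We begin with a count in the semigroup.

\begin{lem}\label{count}
Let $c\ge0$ be an integer. At least $h$ integers $i\in\{1,\ldots,p-1\}$ satisfy $c+\beta i\in\Gamma$. If $c>\alpha-p$, at least $h+1$ do.
\end{lem}

\begin{proof}
For $i\in[p-1]$ define $\pi(i)\in[p-1]$ by $\alpha\pi(i)\equiv c+\beta i\pmod p$. Then $c+\beta i\in\Gamma$ as soon as $c+\beta i-\alpha\pi(i)>-p$. Since $\beta>\alpha$, this holds when $\pi(i)\le i$. If $c>\alpha-p$, it also holds when $\pi(i)=i+1$.

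Because $p\nmid\beta$, the map $\pi$ is a permutation, so $\sum_i(\pi(i)-i)=0$. Because $p\nmid\beta-\alpha$, the least nonnegative residues of the numbers $\pi(i)-i$ are $0,1,\ldots,p-1$, and their sum is $hp$. So $\pi(i)<i$ for exactly $h$ values of $i$, none of which is $0$. This proves the first assertion.

There is exactly one $i$ with $\pi(i)=i$. If it is nonzero, it is the extra value we need. Otherwise $\pi(0)=0$, and we take the $i$ with $\pi(i)\equiv i+1\pmod p$. Then $i\ne0$, so $\pi(i)\ne0$, and therefore $\pi(i)=i+1$.
\end{proof}

Let $\sigma=\lfloor\alpha/p\rfloor$ and $\fb=K\cap t^{p\sigma}\Bbbk[[t]]$. The elements of $\Gamma$ below $p\sigma$ are multiples of $p$, so $\dim K/\fb=\sigma$. By the \emph{top coefficient} of an element of $B$ we mean its coefficient of $\epsilon^{p-1}$. This is also its coefficient of $Y^{p-1}$, and so it lies in $K$.

\begin{lem}\label{key}
Every element of $K$ is the top coefficient of an element of $B_h$. Every element of $\fb$ is the top coefficient of an element of $B_{h+1}$.
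\end{lem}

\begin{proof}
Let $(j,c_0)$ be $(h,0)$ or $(h+1,p\sigma)$. Work modulo $\epsilon^j$, giving $t$ weight $1$ and $\epsilon$ weight $\beta$. For $c\ge c_0$, the homogeneous elements of weight $\beta(p-1)+c$ form a vector space of dimension $j$. As $p\sigma>\alpha-p$, Lemma \ref{count} provides $j$ elements $t^{c+\beta i}Y^{p-1-i}$ of $B$ with $i\ge1$. Their parts of lowest weight,
\[
t^{c+\beta i}(\lambda t^\beta+\epsilon)^{p-1-i},
\]
are a basis of that space. Indeed, the determinant of the binomial coefficients $\binom{p-1-i}{l}$, with $0\le l<j$, is a unit times a Vandermonde determinant in distinct elements of $\mathbb F_p$.

Since $K$ is complete, successive approximation shows that any element whose terms have weight at least $\beta(p-1)+c_0$ is congruent modulo $\epsilon^j$ to an element of $K\oplus\cdots\oplus KY^{p-2}$. Apply this to $bY^{p-1}$, with $b\in K$ or $b\in\fb$, and subtract.
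\end{proof}

\subsection{Concluding the proof of Theorem \ref{C}}

Since $\deg\ideal{f,f_y}\ge\kappa(f)$, Lemma \ref{branch} reduces the theorem to the inequality
\[
\dim(\fa_{h-1}/\fa_h)\le\sigma.
\]

Let $w\in\fa_{h-1}$, and choose $P=w\epsilon^{h-1}+\cdots$ in $B$. By Lemma \ref{key}, we may subtract an element of $B_h$ to make the top coefficient of $P$ zero. Integrating with respect to $Y$, we then find $Q\in B$ with $\partial Q=P$. It has the form
\[
Q=Q_0+\frac wh\,\epsilon^h+\cdots,\qquad Q_0\in\Bbbk[[t]].
\]
For $b\in\fb$, let $U_b\in B_{h+1}$ have top coefficient $b$. Since $\epsilon^{2h+1}=0$, we have $Q_0U_b=QU_b\in B$. The top coefficient $Q_0b$ therefore lies in $K$. So $Q_0$ belongs to the fractional ideal $K:\fb$.

The ring $K=\Bbbk[[t^p,t^\alpha]]$ is Gorenstein, so $\dim\bigl((K:\fb)/K\bigr)=\dim K/\fb=\sigma$. Given $\sigma+1$ elements $w$, some nontrivial $\Bbbk$-linear combination of the corresponding $Q$ thus has $Q_0\in K$. For that combination $Q-Q_0\in B_h$, so the same combination of the $w$ lies in $\fa_h$. This proves the inequality.

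Finally, a branch of multiplicity less than $p$ has $\alpha<p$, and so $\sigma=0$. \qed

\begin{exmp}\label{wild}
For every odd $p$, the curve $f=y^{p+1}-x^{p+2}$ has $\nu(f)=\kappa(f)-1$. It is parametrized by $(t^{p+1},t^{p+2})$, so by Theorem \ref{C} it suffices to rule out $N_a=\kappa(f)$.

Suppose this equality holds for some $I$, $q$, and $a$. Replacing $I$ with $I^{[q/p]}$, we may assume $q=p$. Let $\bar J_j$ be the image of $J_j$ in $\Bbbk[[t]]$. On the curve $f_x=-2tf_y$, so $\kappa(f)=\ord f_y$. By \eqref{Na} and \eqref{jac}, we get $\bar J_{a-1}=f_y\bar J_a$. Applying \eqref{jac} to $f_x$ then gives $t\bar J_a\subseteq\bar J_a$. Hence $\bar J_a=t^k\Bbbk[[t]]$ for some $k$.

Grade $A$ and $\Bbbk[[t]]$ by $\ZZ/p\ZZ$, giving $x$ and $t$ degree $1$ and $y$ degree $2$. Then $f$ and $I^{[p]}$ are homogeneous. So there is a homogeneous $u\in I^{[p]}:f^a$ with image $t^{k'}$, where $k\le k'<k+p$, such that $uf^a$ has degree $0$. Write
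\[
uf^a=\sum c_{il}^{\,p}\,x^iy^l,\qquad c_{il}\in I,\quad0\le i,l<p,\quad i+2l\equiv0\pmod p.
\]
Every term with $l>0$ has $i>0$. Differentiating with respect to $y$ therefore gives
\[
f^{a-1}(auf_y+fu_y)\in xI^{[p]}.
\]
Since $x$ is prime to $f$, it follows that $t^{k'}f_y\in x\bar J_{a-1}=t^{k+p+1}f_y\Bbbk[[t]]$. This contradicts $k'<k+p$.
\end{exmp}

\end{document}
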